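\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cN}{{\cal N}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde O}

\begin{document}

\title{Exact error asymptotics for robust hypothesis testing with dependent observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two hypotheses are tested from $n$ observations, where the conditional density of each observation given the past is only known to lie in one of two convex classes. The minimax error is known to have the same exponential rate as for independent observations. We determine its polynomial factor. For arbitrary convex classes and almost every threshold it is $n^{-\gamma+o(1)}$, where $2\gamma$ is the variance of the least-favorable log-likelihood ratio divided by the curvature of the worst-case Chernoff function. For relative entropy neighborhoods, with no symmetry, monotonicity or tail condition, the factor is asymptotic to $Kn^{-\gamma}$ at every threshold, and $\gamma$ is strictly below the classical value $1/2$. An explicit recursive test is minimax up to a constant factor. Every test that ignores the order of the observations, including the least-favorable likelihood ratio test, loses a power of $n$.
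\end{abstract}

\begin{IEEEkeywords}
Robust hypothesis testing, Kullback-Leibler divergence, adaptive adversary, least favorable densities, exact asymptotics.
\end{IEEEkeywords}

\section{Introduction}

The classical theory of robust detection \cite{Hub,HS,KP} treats uncertainty classes that contain a pair of densities which is least favorable at all thresholds. The likelihood ratio (LR) test for this pair is then minimax for any number of observations. Relative entropy neighborhoods generally have no such pair. Levy \cite{Lev} found their minimax test for one observation, under symmetry and monotonicity conditions, and pointed to more general signal detection problems as the next goal. G\"ul and Zoubir \cite{GZ} removed the two conditions, but the single-observation solution does not extend to several observations \cite{FZP1}. For long records, Dabak and Johnson \cite{DJ} and G\"ul \cite{Gul} therefore designed tests by optimizing error exponents.

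When the tolerance represents modelling errors, there is little reason to suppose that successive errors are independent. It is then natural to impose the tolerance on the conditional density of each observation given the past, as is done in robust filtering \cite{LN}. For general convex classes, this is the adversarial testing problem of Brand\~ao, Harrow, Lee and Peres \cite{BHLP}. They proved on finite alphabets that dependence does not change the optimal exponent, and that a fixed LR test attains it; see also \cite{MSW}. Finer results concern independent observations. For simple hypotheses, the Bahadur-Rao theorem \cite{BR} gives a factor $n^{-1/2}$ in front of the exponential. Recently Vera-Sig\"uenza and Esposito \cite{VE} showed that the classical factor, in its Neyman-Pearson form, persists for i.i.d.\ observations from compact convex classes of full support on a finite alphabet.

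We show that a different law governs dependent observations. The power $1/2$ is replaced by a number $\gamma\in[0,1/2]$ given by a single-observation formula. The formula holds at almost every threshold for all convex classes of densities. For relative entropy neighborhoods it holds at every threshold, the normalized error converges to a positive constant, and $\gamma<1/2$. The design of tests is also affected. No test that sums a memoryless nonlinearity achieves the minimax order, even if the nonlinearity depends on $n$. The order is achieved by a test that retunes its nonlinearity after each observation.

Several ingredients come from earlier work. Backward recursions with data-dependent least-favorable densities were developed for sequential tests by Fau\ss, Zoubir and Poor \cite{FZP2}. The parametric form of the densities used in Section \ref{sec:kl} is due to G\"ul \cite{Gul}. Comparison of a sublinear recursion with smooth solutions of a parabolic equation is the method of Peng's central limit theorem \cite{Pen}. Armstrong and Zeitouni \cite{AZ} obtained nonclassical decay powers for controlled martingales from self-similar solutions of such equations. Their powers arise from control of the variance. The one found here arises mainly from a drift which the adversary buys at a quadratic cost, and this is why it can be computed.

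Section \ref{sec:form} states the minimax problem. Section \ref{sec:main} evaluates its error for general convex classes, and Section \ref{sec:kl} treats relative entropy neighborhoods. Two examples follow in Section \ref{sec:ex}, and Section \ref{sec:conc} lists what remains open.

\section{Problem Formulation}
\label{sec:form}

Let $\cF_0,\cF_1$ be nonempty convex sets of probability densities with respect to a $\sigma$-finite measure $\mu$. Integrals without a differential are taken with respect to $\mu$ or its powers. Under $H_j$, the joint density of $Y_1,\ldots,Y_n$ belongs to the set $\cG_j^n$ of densities
\[
\bg(y_1,\ldots,y_n)=\prod_{k=1}^n g^{(k)}(y_k|y_1,\ldots,y_{k-1}),
\qquad g^{(k)}(\cdot|y_1,\ldots,y_{k-1})\in\cF_j ,
\]
with jointly measurable factors. This set is convex, because the conditional densities of a mixture are convex combinations of those of its components.

For a randomized test $\delta$, put $P_F=\int\delta\,\bg_0$ and $P_M=\int(1-\delta)\bg_1$. The minimax risk at weight $e^x$ is
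\begin{equation}
R_n(x)=\min_\delta\ \sup_{(\bg_0,\bg_1)\in\cG_0^n\times\cG_1^n}\big[P_F+e^xP_M\big]. \label{risk}
\end{equation}
Thus $R_n(0)/2$ is the minimax probability of error for equally likely hypotheses. The tests form a weak-$*$ compact convex subset of $L^\infty$, and the payoff is separately continuous and affine. By Sion's minimax theorem \cite{Sio}, the minimum is attained and
\begin{equation}
R_n(x)=\sup_{\bg_0,\bg_1}\int\min(\bg_0,e^x\bg_1). \label{dual}
\end{equation}
We exclude the trivial case where all pairs $g=(g_0,g_1)\in\cF_0\times\cF_1$ are mutually singular. Then $R_n>0$.

\begin{lem}
The function $\ln R_n$ is nondecreasing and $1$-Lipschitz. With $R_0(x)=\min(1,e^x)$,
\begin{equation}
R_{n+1}(x)=\sup_{g\in\cF_0\times\cF_1}\int_{g_0g_1>0}R_n\Big(x+\ln\frac{g_1}{g_0}\Big)g_0 . \label{rec}
\end{equation}
\end{lem}

{\it Proof:} The logarithm of every nonzero integral in (\ref{dual}) is nondecreasing and $1$-Lipschitz in $x$. Conditioning on $y_1$ gives ``$\le$'' in (\ref{rec}). Conversely, for each point of a grid $\eta\mathbb Z$ choose a pair attaining (\ref{dual}) within a factor $e^{-\eta}$. After $y_1$, use the pair attached to the grid point nearest to $x+\ln(g_1/g_0)(y_1)$. This choice is measurable and loses a factor of at most $e^{2\eta}$. Let $\eta\to0$. \hfill$\Box$
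\vskip 1ex

For $0<s<1$ define
\[
Z(s,g)=\int g_0^{1-s}g_1^s,\qquad \psi(s)=\ln\sup_{g\in\cF_0\times\cF_1}Z(s,g).
\]
The worst-case Chernoff function $\psi$ is finite and convex. For a threshold $\tau$ in the interval $J=(\psi'(0+),\psi'(1-))$, let
\begin{equation}
I(\tau)=\max_{0<s<1}\,[s\tau-\psi(s)]. \label{rate}
\end{equation}
The derivative $\partial_s^2\ln Z(s,g)$ is the variance of $\ln(g_1/g_0)$ under the density proportional to $g_0^{1-s}g_1^s$. A maximizing pair need not exist or be unique, so we define the least-favorable variance by
\begin{equation}
\sigma^2(s)=\lim_{\eta\downarrow0}\ \inf\big\{\partial_s^2\ln Z(s,g):\ \ln Z(s,g)\ge\psi(s)-\eta\big\}. \label{var}
\end{equation}
Our aim is to evaluate $R_n(-n\tau)$. We also evaluate the Neyman-Pearson quantity $\beta_n(\tau)$, the smallest worst-case $P_M$ among tests whose worst-case $P_F$ is at most $e^{-nI(\tau)}$.

\section{Minimax Error Specification}
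\label{sec:main}

Fix $\tau\in J$ and a maximizer $s$ in (\ref{rate}). Write $I=I(\tau)$, $\sigma^2=\sigma^2(s)$ and
\[
h(u)=\psi(s+u)-\psi(s)-u\tau\ \ge0,\qquad -s<u<1-s .
\]
The letters $c,C$ denote positive constants that do not depend on $n$.

For each pair $g$, let $\nu_g$ be the image of the measure $e^{-\psi(s)}g_0^{1-s}g_1^s\,d\mu$ under $\xi=\ln(g_1/g_0)-\tau$. These measures have mass at most one and satisfy $\int e^{u\xi}d\nu_g\le e^{h(u)}$. They therefore have uniformly exponential tails. Their weak closure $\cN$ is compact, the integrals $\int\xi^ke^{u\xi}d\nu$ are continuous in $(u,\nu)$, and
\begin{equation}
\max_{\nu\in\cN}\int e^{u\xi}d\nu=e^{h(u)} . \label{lap}
\end{equation}
By compactness, $\sigma^2(s+u)$ is the minimum of $\partial_u^2\ln\int e^{u\xi}d\nu$ over the maximizers in (\ref{lap}). In particular $\sigma^2(\cdot)$ is lower semicontinuous. We write $M_k=\int\xi^kd\nu$ for the moments of $\nu$ and $d=1-M_0$ for its missing mass.

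Set $v_n(z)=e^{nI-sz}R_n(z-n\tau)$. Then (\ref{rec}) becomes
\begin{equation}
v_{n+1}=Tv_n,\qquad v_0(z)=\min(e^{-sz},e^{(1-s)z}),\qquad
Tf(z)=\max_{\nu\in\cN}\int f(z+\xi)\,d\nu . \label{T}
\end{equation}
The operator $T$ is monotone and sublinear on bounded continuous functions, and $T1=1$. Hence $v_n\le1$ and
\begin{equation}
|T^kf_1-T^kf_2|\le T^k|f_1-f_2| . \label{sub}
\end{equation}

A formal calculation suggests the answer. If $h(u)\approx\kappa u^2/2$, expanding (\ref{T}) for a slowly varying function $e^w$ gives
\begin{equation}
\partial_tw=\tfrac12\kappa(\partial_zw)^2+\tfrac12\sigma^2\partial_z^2w . \label{pde}
\end{equation}
For simple hypotheses $\kappa=\sigma^2$, and $e^w$ solves the heat equation. In general, by the Cole-Hopf transformation \cite{Hop}, it is the power $e^{\kappa w/\sigma^2}$ that solves it and decays like $t^{-1/2}$. We justify this prediction under either of the following conditions on $\tau$.
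\vskip 1ex

\noindent{\it Assumptions:}
\begin{itemize}
\item[i)] $I''(\tau)$ exists. Either $I''(\tau)=0$, or $\sigma^2(\cdot)$ is continuous at $s$ along a set of Lebesgue density one at $s$.
\item[ii)] $\psi$ is $C^3$ near $s$ and $\psi''(s)>0$. The set $\cN$ contains only one probability measure $\nu_*$, and $\nu_*$ is not carried by an arithmetic progression. For some $0<\zeta<1/2$, we have $|M_2-\sigma^2|\le Cd^{\zeta}$ on $\cN$.
\end{itemize}
\vskip 1ex

\noindent{\it Remarks:}
\begin{itemize}
\item[a)] Assumption i) holds for almost every $\tau\in J$, whatever the classes. Indeed, the right derivative $I'$ is monotone, hence differentiable almost everywhere, and $s=I'(\tau)$ at such points. Being measurable, $\sigma^2(\cdot)$ is approximately continuous outside a Borel null set $N$. The change of variables inequality $\int 1_N(I')I''d\tau\le|N|=0$ for monotone functions shows that $I''=0$ at almost every $\tau$ with $I'(\tau)\in N$.
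\item[b)] The function $h$ is the convex conjugate of $x\mapsto I(\tau+x)-I(\tau)-sx$. So if $I''(\tau)>0$, then $h(u)=\kappa u^2/2+o(u^2)$ with $\kappa=1/I''(\tau)$. If $I''(\tau)=0$, then $h(u)/u^2\to\infty$ as $u\to0$. Assumption ii) implies i), with $\kappa=\psi''(s)$ and $\sigma^2>0$.
\end{itemize}
\vskip 1ex

\begin{theo}
Let $\cF_0,\cF_1$ be arbitrary convex classes, and put
\begin{equation}
\gamma=\tfrac12\,\sigma^2(s)\,I''(\tau). \label{gamma}
\end{equation}
a) Under Assumption i), and so for almost every $\tau\in J$, we have $0\le\gamma\le1/2$ and
\[
R_n(-n\tau)=n^{-\gamma+o(1)}e^{-nI},\qquad
\beta_n(\tau)=n^{-\gamma/s+o(1)}e^{-n(I-\tau)} .
\]
b) Under Assumption ii), there is a constant $0<K<\infty$ such that
\begin{equation}
\sup_z\big|n^\gamma v_n(z)-Ke^{-z^2/(2\kappa n)}\big|\to0 . \label{llt}
\end{equation}
Consequently
\[
R_n(-n\tau)\sim Kn^{-\gamma}e^{-nI},\qquad
\beta_n(\tau)\sim s(1-s)^{(1-s)/s}K^{1/s}\,n^{-\gamma/s}e^{-n(I-\tau)} .
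\]
\end{theo}
\vskip 1ex

Where $\psi$ is smooth, $2\gamma=\sigma^2(s)/\psi''(s)$. The function $\psi$ is the upper envelope of the curves $\ln Z(\cdot,g)$, so $2\gamma$ compares the curvature of the touching curve with that of the envelope. The classical power $1/2$ occurs exactly when the two agree.
\vskip 1ex

{\it Proof:} We suppose $I''(\tau)>0$, and deal with $I''(\tau)=0$ at the end of Step 3.

{\it Step 1: expansion of $T$.} For small $u$, (\ref{lap}) gives $1-d+uM_1\le1+Cu^2$. Taking $u$ to be a small multiple of $M_1$ yields
\begin{equation}
M_1^2\le C_0\,d\qquad\text{on }\cN. \label{drift}
\end{equation}
A probability measure in $\cN$ thus has $M_1=0$, and then $M_2\le\kappa$ by (\ref{lap}). Hence $\sigma^2=\min\{M_2:d=0\}\le\kappa$, that is, $\gamma\le1/2$.

Let $Q(p,a)=\max_{\cN}[M_0+pM_1+(p^2-a)M_2/2]$ and $r=p^2+|a|$. We claim that
\begin{equation}
\big|Q(p,a)-1-\tfrac12(\kappa p^2-\sigma^2a)\big|\le r\,\omega(r), \label{Q}
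\end{equation}
with $\omega$ bounded and $\omega(r)\to0$ as $r\to0$. This holds for $a\ge0$ under i). Under ii) it holds for all $a$, with $\omega(r)\le Cr^\zeta$.

A measure with $d=0$ gives $Q\ge1-Cr$. By (\ref{drift}), the maximizer satisfies $Q\le1-d/2+Cr$. So $\omega$ can be taken bounded, and the maximizer has $d\le Cr$. By compactness its second moment is at least $\sigma^2-o(1)$ as $r\to0$. Since $Q\le e^{h(p)}+C|p|^3-aM_2/2$, the upper bound follows.

For the lower bound, i) provides $p'=p+o(|p|)$ with $\sigma^2(s+p')\to\sigma^2$. Take a maximizer in (\ref{lap}) at $p'$ which realizes $\sigma^2(s+p')$. It satisfies $1\le e^{h(p')}\le1-d/2+Cp^2$. Thus $d=O(p^2)$, $M_1=O(|p|)$ and $M_2=\sigma^2+o(1)$. Inserting it in $Q$ gives $Q\ge e^{h(p')}-a\sigma^2/2-o(r)$. Under ii), take $p'=p$ and use $|M_2-\sigma^2|\le Cr^\zeta$ in both bounds. This proves (\ref{Q}).

For a smooth positive $f$, Taylor's formula gives
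\begin{equation}
\big|Tf(z)-f(z)\,Q\big((\ln f)'(z),-(\ln f)''(z)\big)\big|
\le\sup_{\nu\in\cN}\int|\xi|^3\max_{|y|\le|\xi|}|f'''(z+y)|\,d\nu . \label{tay}
\end{equation}
For real $t\ge1$ and $q\ge0$, put
\[
\Gamma_t(z)=e^{-z^2/(2\kappa t)},\qquad U_t=t^{-\gamma}\Gamma_t,\qquad W_t^q(z)=(1+z^2/t)^{-q}.
\]
The function $\ln U_t$ solves (\ref{pde}). For $f=U_t$ we have $a>0$ and $r\le C(1+z^2/t)/t$. Also $|U_t'''(z+y)|\le Ct^{-\gamma-3/2}W_t^q(z)(1+y^2)^q$ and $|\partial_t^2U_t|\le Ct^{-\gamma-2}W_t^q$. The Gaussian factor absorbs all powers of $1+z^2/t$. Therefore, for each $q$,
\begin{equation}
|TU_t-U_{t+1}|\le\varepsilon(t)\,t^{-1-\gamma}\,W_{t+1}^{q+1}, \label{cons}
\end{equation}
where $\varepsilon(t)\to0$ under i) and $\varepsilon(t)=O(t^{-\zeta})$ under ii).

{\it Step 2: a decay estimate.} Under i), with $\gamma>0$, take any $0\le\gamma'<\gamma$. Under ii), take $\gamma'=\gamma$. We show that for each $q$ there are $B,t_0$ with
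\begin{equation}
T^kW_t^{q+1}\le B\Big(\frac t{t+k}\Big)^{\gamma'}W_{t+k}^q\qquad(t\ge t_0,\ k\ge0). \label{dec}
\end{equation}
Considering the ranges $z^2\le t$ and $4^{j-1}t<z^2\le4^jt$, we find constants $C_1,C_2$ such that
\begin{equation}
W_t^{q+1}\le C_1\sum_{j\ge0}4^{-j(q+1)}\Gamma_{4^jt},\qquad \Gamma_t\le C_2W_t^q . \label{mix}
\end{equation}
In both cases the quantity
\[
\eta(t)=2\sum_{i\ge0}\frac{\varepsilon(t+i)}{t+i}\Big(\frac t{t+i}\Big)^{\gamma-\gamma'}
\]
tends to zero. Choose $t_0$ so that $\eta(t)\le1/(4C_1)$ for $t\ge t_0$, and let $B=4C_1C_2$.

Suppose (\ref{dec}) holds for all indices below $k$, which is vacuous if $k=0$. Telescoping with (\ref{sub}) and (\ref{cons}) gives
\begin{equation}
|T^kU_t-U_{t+k}|\le\sum_{i<k}\frac{\varepsilon(t+i)}{(t+i)^{1+\gamma}}\,T^{k-1-i}W_{t+i+1}^{q+1}
\le B\eta(t)\,t^{-\gamma}\Big(\frac t{t+k}\Big)^{\gamma'}W_{t+k}^q . \label{duh}
\end{equation}
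Hence $T^k\Gamma_t\le2C_2(t/(t+k))^{\gamma'}W_{t+k}^q$ for all $t\ge t_0$. Replacing $t$ by $4^jt$ increases this bound by a factor of at most $2^j4^{jq}$. The series in (\ref{mix}) converges uniformly, so sublinearity yields (\ref{dec}) with constant $2C_1C_2\sum_j2^{-j}=B$. This completes the induction. Since $v_0\le CW_{t_0}^{q+1}$, we obtain
\begin{equation}
v_n\le Cn^{-\gamma'}W_n^q . \label{up}
\end{equation}

{\it Step 3: proof of a).} Let $\underline v_n=\min_{|z|\le\sqrt n}v_n(z)>0$. Fix a large $\lambda$. For large $N$ put $n=\lfloor N/\lambda\rfloor$, $k=N-n$ and $t=n/(2\kappa\ln\lambda)$. Then $v_n\ge\underline v_n(\Gamma_t-1/\lambda)$. As $k/t$ is bounded, the lower bound for $TU_t$ in (\ref{cons}) gives $T^k\Gamma_t\ge(t/(t+k))^\gamma\Gamma_{t+k}-o(1)$ uniformly. Thus
\[
\underline v_N\ge\underline v_{\lfloor N/\lambda\rfloor}\big[c(\lambda\ln\lambda)^{-\gamma}-\lambda^{-1}-o(1)\big],
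\]
with $c$ independent of $\lambda$. Given $\eta>0$, the bracket exceeds $\lambda^{-\gamma-\eta}$ when first $\lambda$ and then $N$ is large. Iteration gives $\underline v_N\ge cN^{-\gamma-\eta}$. Together with (\ref{up}), or with $v_n\le1$ if $\gamma=0$, this shows that
\begin{equation}
\underline v_n=n^{-\gamma+o(1)},\qquad \sup_zv_n(z)=n^{-\gamma+o(1)}. \label{both}
\end{equation}

Now let $I''(\tau)=0$, and put $\bar M=\max_\cN M_2$. For any fixed $\kappa'\ge\bar M+1$, all $a\ge0$ and all small $p$, a maximizer in (\ref{lap}) gives $Q(p,a)\ge1+(\kappa'p^2-\bar Ma)/2$. For the other $p$ we have $Q\ge1-Cr$. So the lower bound in (\ref{Q}) holds with $(\kappa',\bar M)$ in place of $(\kappa,\sigma^2)$. Only this bound was used to estimate $\underline v_n$, whence $\underline v_n\ge n^{-\bar M/(2\kappa')-o(1)}$. Letting $\kappa'\to\infty$ proves (\ref{both}) with $\gamma=0$.

The claim about $R_n$ is the case $z=0$. The optimal worst-case $P_M$ is a convex nonincreasing function of the bound on $P_F$, and (\ref{risk}) describes its supporting lines. Hence
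\begin{equation}
\beta_n(\tau)=\sup_xe^{-x}\big[R_n(x)-e^{-nI}\big]=e^{-n(I-\tau)}\sup_z\big[e^{(s-1)z}v_n(z)-e^{-z}\big]. \label{np}
\end{equation}
If $v_n$ is replaced by a constant $v$, the last supremum equals $s(1-s)^{(1-s)/s}v^{1/s}$ and is attained at $z=-s^{-1}\ln((1-s)v)$. For the two constants in (\ref{both}) this point is $O(\ln n)$. Part a) follows. The same argument deduces the equivalents in b) from (\ref{llt}), which we now prove under ii).

{\it Step 4: equicontinuity.} For $\nu\in\cN$ let $S_\nu\Phi(x)=\iint\Phi(x+\xi-\xi')\,\nu(d\xi)\nu_*(d\xi')$. We construct $0<b<1$ and, for each $\eta\in(0,1)$, a continuous $\Phi\ge1$ comparable to $(1+|x|)^b$ such that
\begin{equation}
S_\nu\Phi(x)\le\Phi(x)\big(1-c\,\Phi(x)^{-2/b}\big)\qquad(|x|\ge\eta,\ \nu\in\cN). \label{lyap}
\end{equation}
For $\Phi_0(x)=(1+x^2)^{b/2}$ and large $|x|$, Taylor's formula gives
\[
\frac{S_\nu\Phi_0(x)}{\Phi_0(x)}\le1-d+\frac{bM_1}x-\frac{b(1-b)(1-d)\sigma^2}{2x^2}+\frac C{|x|^3}.
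\]
By (\ref{drift}), $bM_1/x\le d/2+C_0b^2/(2x^2)$. So for small $b$ the right side is at most $1-c/x^2$ when $|x|\ge x_0$, for some $x_0>1$.

To correct $\Phi_0$ on $[-x_0,x_0]$, let $\pi$ be the law of $\xi-\xi'$ under $\nu_*\otimes\nu_*$. It is symmetric and its support generates a dense subgroup of $\mathbb R$. Let $\chi_0\ge0$ be continuous and positive exactly on $(-\eta,\eta)$. Then $\sum_{j\ge1}\pi^{*j}*\chi_0>0$ everywhere. By compactness there are an integer $l$ and a restriction $\pi_0$ of $\pi$ to a bounded interval such that $\sum_{j=1}^l\pi_0^{*j}*\chi_0>0$ on $[-x_0,x_0]$. The function $\chi=\sum_{j=0}^{l-1}(l-j)\pi_0^{*j}*\chi_0$ is nonnegative, vanishes outside some $[-x_1,x_1]$ with $x_1\ge x_0$, and satisfies
\[
\pi*\chi-\chi\ge-l\chi_0+\sum_{j=1}^l\pi_0^{*j}*\chi_0 .
\]
For large $C'$, the function $\Phi_1=\Phi_0-C'\chi$ therefore obeys $S_{\nu_*}\Phi_1-\Phi_1<0$ on $\eta\le|x|\le x_1$. Since $d\to0$ forces $\nu\to\nu_*$, we have $S_\nu\Phi_1-\Phi_1\le-c$ there whenever $d$ is small. Adding a constant $C''$ to $\Phi_1$ lowers this difference by $C''d$, so a large $C''$ handles all other $\nu$. For $|x|>x_1$ both corrections can only lower the difference. Thus $\Phi=\Phi_1+C''$ satisfies (\ref{lyap}).

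Let $\Omega_m(x)=\sup_z[v_m(z+x)-v_m(z)]$. Since $v_{m+1}(z)\ge M_0(\nu)\int v_m(z+\xi')\,d\nu_*$ for every $\nu$, we have $\Omega_{m+1}\le\sup_\nu S_\nu\Omega_m$. Fix $m$ and put $\bar v=\sup v_m$. The functions $\ln v_{m+j}$ are $1$-Lipschitz, so $\Omega_{m+j}(x)\le\bar v\min(1,|x|)$. We claim that for a large constant $A$,
\[
\Omega_{m+j}\le\bar v\big(\eta+Aj^{-b/2}\Phi\big)\qquad(j\ge1).
\]
This is clear for $j=1$. At index $j+1$ it is clear if $|x|\le\eta$ or $A(j+1)^{-b/2}\Phi(x)\ge1$. Otherwise $c\,\Phi(x)^{-2/b}\ge cA^{2/b}/(j+1)\ge1/(j+1)$, and the claim follows from (\ref{lyap}) and $j/(j+1)\le(j/(j+1))^{b/2}$. Taking $m=\lfloor n/2\rfloor$ and using (\ref{up}), we get
\begin{equation}
n^\gamma|v_n(z)-v_n(z')|\le C\eta+C_\eta\Big(\frac{1+|z-z'|}{\sqrt n}\Big)^b . \label{equi}
\end{equation}

{\it Step 5: convergence.} By (\ref{equi}) and (\ref{up}) with $q=2$, the functions $n^\gamma v_n(\sqrt n\,x)$ converge uniformly along a subsequence to a continuous $f$ with $0\le f\le C(1+x^2)^{-2}$. Let $\theta=2\gamma\in(0,1]$, let $X$ be standard normal, and set
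\[
F(t,x)=\big(\E f(x+\sigma\sqrt t\,X)^{1/\theta}\big)^\theta .
\]
For each integer $\lambda\ge1$, uniformly in $x$,
\begin{equation}
T^{\lambda n}\big[f(\cdot/\sqrt n)\big](\sqrt n\,x)\to F(\lambda,x). \label{clt}
\end{equation}
To see this, note that both sides are $1$-Lipschitz in $f$ for the supremum norm, by (\ref{sub}) and Minkowski's inequality. We may thus suppose that $f$ is smooth, has bounded derivatives, and is bounded away from zero. Then $\ln F$ solves (\ref{pde}) and has bounded derivatives. By (\ref{Q}) and (\ref{tay}), $T$ maps $F(k/n,\cdot/\sqrt n)$ to $F((k+1)/n,\cdot/\sqrt n)+O(n^{-1-\zeta})$. Summing these errors gives (\ref{clt}).

With $N=(\lambda+1)n$, it follows that $N^\gamma v_N(\sqrt N x)$ converges uniformly along the subsequence to
\[
\Big[\sqrt{\frac{\lambda+1}{2\pi\sigma^2\lambda}}\int f(y)^{1/\theta}
\exp\Big(-\frac{(\sqrt{\lambda+1}\,x-y)^2}{2\sigma^2\lambda}\Big)dy\Big]^\theta .
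\]
As $\lambda\to\infty$ this tends uniformly to $Ke^{-x^2/(2\kappa)}$, where $K=(\int f^{1/\theta}dy/\sqrt{2\pi\sigma^2})^\theta$. So $N^\gamma(v_N-KU_N)\to0$ uniformly along some sequence $N\to\infty$. This difference is also bounded by $CW_N^2$, and hence by $\eta_NW_N^1$ with $\eta_N\to0$. For every $n\ge N$, (\ref{sub}), (\ref{dec}) and (\ref{duh}) with $q=0$ now give
\[
n^\gamma|v_n-KU_n|\le B\eta_N+CKN^{-\zeta}.
\]
This proves (\ref{llt}). Finally $v_0\ge c_tU_t$ for each $t$, with $c_t>0$. By (\ref{duh}), $v_n(0)\ge c_t(t+n)^{-\gamma}(1-Ct^{-\zeta})$. Taking $t$ large shows that $K>0$. \hfill$\Box$

\section{Relative Entropy Neighborhoods}
\label{sec:kl}

We turn to the classes of \cite{Lev},
\[
\cF_j=\{g:\ D(g|f_j)\le\epsilon_j\},\qquad D(g|f)=\int g\ln(g/f).
\]

\noindent{\it Assumptions:}
\begin{itemize}
\item[iii)] The nominal densities $f_j$ and the tolerances $\epsilon_j$ are positive, and $\cF_0\cap\cF_1=\emptyset$.
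\item[iv)] The nominal LR $L=f_1/f_0$ is not almost everywhere confined to a countable set.
\end{itemize}
\vskip 1ex

The form (\ref{lfd}) below was found in \cite{Gul}. We include a derivation because we also need stability and smoothness in $s$.

\begin{lem}
For each $0<s<1$, $Z(s,\cdot)$ has a unique maximizer $(g_0^s,g_1^s)$. It has the form
\begin{equation}
g_j^s=f_j\exp\big(a_j+\alpha_je^{(s-j)\varphi}\big),\qquad
\varphi+\alpha_0e^{s\varphi}-\alpha_1e^{(s-1)\varphi}=\ln L+a_1-a_0, \label{lfd}
\end{equation}
where $\alpha_j>0$ and $\varphi=\varphi_s=\ln(g_1^s/g_0^s)$. (The superscript $s$ is an index here.) For all $g\in\cF_j$,
\begin{equation}
\int g\,e^{(s-j)\varphi}\le e^{\psi(s)}-D(g|g_j^s)/\alpha_j . \label{stab}
\end{equation}
The functions $a_j,\alpha_j,\psi$ are smooth in $s$. Locally uniformly in $s$, each $s$-derivative of $\ln g_j^s$ is bounded by a polynomial in $|\varphi|$, and $|\partial_s\varphi|\le C(1+|\varphi|)$.
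\end{lem}

{\it Proof:} The balls are convex, closed and uniformly integrable, hence weakly compact in $L^1$. The functional $Z(s,\cdot)$ is concave and norm continuous, so it has a maximizer $(g_0,g_1)$. By iii) the maximum is below one. The nominal pair is strictly feasible. The Lagrange multiplier theorem \cite[Sec.~8.3]{Lue} thus gives $\lambda_j\ge0$ such that $(g_0,g_1)$ maximizes $Z-\sum_j\lambda_jD(g_j|f_j)$ among pairs with finite divergences, and $\lambda_j(D(g_j|f_j)-\epsilon_j)=0$.

If $\lambda_j=0$, approximating $g_{1-j}$ in $L^1$ by densities of finite divergence from $f_j$ would force $Z=1$. So $\lambda_j>0$ and both constraints are active. Next, $g_j>0$ almost everywhere: moving mass $t$ to its zero set would gain $\lambda_jt\ln(1/t)$ and lose only $O(t)$. Stationarity under bounded multiplicative perturbations now gives (\ref{lfd}), with $\alpha_0=(1-s)/\lambda_0$ and $\alpha_1=s/\lambda_1$.

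Conversely, any parameters $(s,a_0,a_1,\alpha_0,\alpha_1)$ with $\alpha_j>0$ define $\varphi$ as a strictly increasing function of $L$, and then define $g_0,g_1$. Put $r=g_0e^{s\varphi}=g_1e^{(s-1)\varphi}$. Suppose that
\begin{equation}
\int g_j=1,\qquad\int g_j\ln(g_j/f_j)=\epsilon_j\qquad(j=0,1). \label{con}
\end{equation}
For $g\in\cF_j$ we have $a_j+\alpha_j\int ge^{(s-j)\varphi}=D(g|f_j)-D(g|g_j)$. Comparing with the case $g=g_j$ gives (\ref{stab}) with $\int r$ in place of $e^{\psi(s)}$. The arithmetic-geometric mean inequality then gives, for every $\tilde g\in\cF_0\times\cF_1$,
\begin{equation}
Z(s,\tilde g)\le\int r-\frac{1-s}{\alpha_0}D(\tilde g_0|g_0)-\frac s{\alpha_1}D(\tilde g_1|g_1). \label{gap}
\end{equation}
So any solution of (\ref{con}) is the unique maximizer, and $\int r=e^{\psi(s)}$.

Implicit differentiation of (\ref{lfd}) shows that the derivatives of $\varphi$ in the five parameters are bounded by polynomials in $|\varphi|$, of degree one for first derivatives. Where $\varphi\ge0$, the function $\ln(g_1/f_1)$ and all its derivatives are therefore bounded, while $g_0=g_1e^{-\varphi}$ and $r=g_1e^{(s-1)\varphi}$. The case $\varphi\le0$ is symmetric. Thus $g_0,g_1,r$ and each of their derivatives are locally dominated by $C(f_0+f_1)$, and the equations (\ref{con}) are smooth.

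Let a dot denote a first-order variation of the parameters that preserves (\ref{con}), and put $A_j=\dot g_j/g_j$. Then $\dot\varphi=A_1-A_0$ and
\begin{equation}
A_j=\dot a_j+e^{(s-j)\varphi}\big[\dot\alpha_j+\alpha_j(\dot s\varphi+(s-j)\dot\varphi)\big],
\qquad\int g_jA_j=\int rA_j=0 . \label{A}
\end{equation}
From here on, $\E$ is the expectation under the density $re^{-\psi(s)}$. Multiplying (\ref{A}) by $g_jA_j$ and integrating gives
\begin{equation}
c_j:=\frac{e^{-\psi(s)}}{\alpha_j}\int g_jA_j^2=\E\big[A_j(\dot s\varphi+(s-j)\dot\varphi)\big]. \label{cj}
\end{equation}
With $\rho_j=\E[\varphi A_j]$, we deduce
\begin{equation}
(1-s)c_0+sc_1+s(1-s)\E\dot\varphi^2=\dot s\,[(1-s)\rho_0+s\rho_1]. \label{en}
\end{equation}
If $\dot s=0$, this forces $A_j=0$, and then $\dot a_j=\dot\alpha_j=0$ because $\varphi$ is not constant. The Jacobian of (\ref{con}) in $(a_0,a_1,\alpha_0,\alpha_1)$ is thus invertible. The implicit function theorem completes the proof. \hfill$\Box$
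\vskip 1ex

From now on $\dot s=1$. Since $\dot r/r=\varphi+(1-s)A_0+sA_1$ and $\E A_j=0$, we find $\psi'(s)=\E\varphi$ and
\begin{equation}
\kappa=\psi''(s)=\sigma^2+(1-s)\rho_0+s\rho_1
=\sigma^2+(1-s)c_0+sc_1+s(1-s)\E\dot\varphi^2 . \label{kap}
\end{equation}
Here $\sigma^2>0$ is the variance of $\varphi$; the proof below shows that it agrees with (\ref{var}). Fix $\tau\in J$, let $s$ solve $\psi'(s)=\tau$, and put $\xi=\varphi_s-\tau$. Define
\begin{equation}
\Delta=\frac{s(1-s)}{2\kappa^2}\Big(\sigma^2\,\E\dot\varphi^2-(\E\,\xi\dot\varphi)^2\Big). \label{Del}
\end{equation}

We can also specify the robust test. Fix $0<u_0<\min(s,1-s)$ and put $t_m=m+\sqrt m$. Let
\[
w_m(z)=\min_{|u|\le u_0}[uz+t_mh(u)],
\]
and for $m\ge1$ let $u_m(z)$ be the minimizer. Starting from $z_0=0$, compute
\begin{equation}
s_k=s+u_{n-k+1}(z_{k-1}),\qquad z_k=z_{k-1}+\varphi_{s_k}(Y_k)-\tau . \label{test}
\end{equation}
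The test $\delta_{\mathrm R}$ selects $H_1$ if $z_n\ge0$. By the risk of a test we mean its worst-case value of $P_F+e^{-n\tau}P_M$.

\begin{theo}
Under Assumptions iii) and iv), $J$ contains $0$, and the following hold for every $\tau\in J$.
\begin{itemize}
\item[a)] Assumption ii) is satisfied. Thus $R_n(-n\tau)\sim Kn^{-\gamma}e^{-nI}$, with $\gamma=\sigma^2/(2\kappa)$ and $\kappa$ given by (\ref{kap}). Moreover $0<\gamma<1/2$ and $\Delta>0$.
\item[b)] The risk of $\delta_{\mathrm R}$ is at most $CR_n(-n\tau)$ for all $n$.
\item[c)] Every test that is invariant under permutations of the observations has risk at least $n^{\Delta-o(1)}R_n(-n\tau)$.
\item[d)] If the observations are required to be independent, the minimax risk lies between two positive multiples of $n^{-1/2}e^{-nI}$.
\end{itemize}
\end{theo}
\vskip 1ex

Part d) is of classical type (compare \cite{BR,VE}) and is included to show that dependence costs a factor of order $n^{1/2-\gamma}$. Part c) applies to every test based on the empirical distribution, including those of \cite{DJ,Gul,BHLP}. The recursion (\ref{test}) escapes this bound because it uses the time remaining. It selects $s_k$ so that the drift $\psi'(s_k)-\tau$ would bring the statistic back to zero at about the last observation, which is how a worst-case error occurs.
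\vskip 1ex

{\it Proof of a):} We have $\ln Z(s,(f_0,f_1))\le\psi(s)<0$, and the left side tends to zero at both ends of $(0,1)$. Hence $0\in J$.

By (\ref{gap}) and Pinsker's inequality, $d(\nu_g)\ge c\sum_j\|g_j-g_j^s\|_1^2$. For $0<t<1$ and $k\ge0$, the function $H(x_0,x_1)=x_0^{1-t}x_1^t(\ln(x_1/x_0)-\tau)^k$, extended by zero to the axes, is homogeneous of degree one. It is H\"older continuous on bounded sets with any exponent $2\zeta<\min(t,1-t)$. Therefore
\[
|H(x)-H(x')|\le C|x-x'|^{2\zeta}(|x|+|x'|)^{1-2\zeta}.
\]
H\"older's inequality now gives $|\int H(g)-\int H(g^s)|\le Cd(\nu_g)^\zeta$. The case $k=0$ shows, through Laplace transforms, that the only probability measure in $\cN$ is the law $\nu_*$ of $\xi$ under $\E$. The case $t=s$, $k=2$ gives the bound on $M_2$. By iv), $\nu_*$ is not carried by a countable set. So ii) holds.

Suppose that $\dot\varphi=b\xi$ almost everywhere, for a constant $b$. Substituting (\ref{A}) in $A_1-A_0=b\xi$ gives a linear relation among
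\[
1,\quad\varphi,\quad e^{s\varphi},\quad\varphi e^{s\varphi},\quad e^{(s-1)\varphi},\quad\varphi e^{(s-1)\varphi}
\]
that holds for uncountably many values of $\varphi$. By analyticity all coefficients vanish. Those of $\varphi e^{s\varphi}$ and $\varphi e^{(s-1)\varphi}$ give $1+sb=1+(s-1)b=0$, which is impossible. The strict Cauchy-Schwarz inequality yields $\Delta>0$. In particular $\E\dot\varphi^2>0$, so $\kappa>\sigma^2$ by (\ref{kap}).
\vskip 1ex

{\it Proof of b):} Consider a step with $m$ observations left, state $z$ and conditional density $g\in\cF_j$. Put $u=u_m(z)$ and $t=s+u$, and let $x=\varphi_t(Y)-\tau$ be the increment. Let $\theta_m=t_m-t_{m-1}\ge1+1/(2\sqrt m)$ and
\[
F(x)=\exp\big(w_{m-1}(z+x)-w_m(z)-ux+\theta_mh(u)\big).
\]
Using $u$ as a competitor in the definition of $w_{m-1}$ shows that $F\le1$. Let $\nu$ be the image of $ge^{(t-j)\varphi_t-\psi(t)}d\mu$ under $x$. By (\ref{stab}), its mass is $1-d$ with $d\ge c\|g-g_j^t\|_1^2$. Direct substitution gives
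\begin{equation}
\int g\,e^{I-j\tau+(s-j)x+w_{m-1}(z+x)-w_m(z)}=e^{-(\theta_m-1)h(u)}\int F\,d\nu . \label{step}
\end{equation}
We claim that (\ref{step}) is at most $\exp(-\gamma/m+Cm^{-1-\zeta})$ for some $0<\zeta<1/2$. Since $(\theta_m-1)h(u)\ge cu^2/\sqrt m$, this is clear for bounded $m$ and for $|u|>u_0/2$.

In the remaining case $z=-t_mh'(u)$. For $|x|\le\ln^2m$, use the competitor $u+v$ with $v=-x/(\kappa m)$. This gives
\begin{align*}
\ln F(x)&\le vx-\theta_mh'(u)v+t_{m-1}\big[h(u+v)-h(u)-h'(u)v\big]\\
&\le-\frac{x^2}{2\kappa m}+\frac{C(|u|+m^{-1/2})\ln^4m}m .
\end{align*}
If $g=g_j^t$, the integral of $x^2$ over $|x|\le\ln^2m$ with respect to $\nu$ is $\sigma^2+O(|u|+1/m)$. For general $g$, H\"older's inequality shows that this integral decreases by at most
\[
C\|g-g_j^t\|_1^{2\zeta}\Big(\int g_j^t\big(x^2e^{(t-j)\varphi_t}\big)^{1/(1-2\zeta)}\Big)^{1-2\zeta}\le Cd^\zeta .
\]
The integral here is uniformly bounded for small $\zeta$, because $\int g_0^te^{\varphi_t}=\int g_1^te^{-\varphi_t}=1$. The logarithm of (\ref{step}) is therefore at most
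\[
-\frac\gamma m+\Big(\frac{Cd^\zeta}m-d\Big)+\Big(\frac{C|u|\ln^4m}m-\frac{cu^2}{\sqrt m}\Big)+\frac{C\ln^4m}{m^{3/2}} .
\]
The two brackets are at most $Cm^{-1/(1-\zeta)}$ and $Cm^{-3/2}\ln^8m$, which proves the claim.

Apply the claim successively, and note that $w_n(0)=0$. Under every density in $\cG_j^n$, the mean of $\exp((s-j)z_n+w_0(z_n))$ is at most $Cn^{-\gamma}e^{-n(I-j\tau)}$. Since $w_0(z)=-u_0|z|$, this variable is at least one whenever $\delta_{\mathrm R}$ errs under $H_j$. Comparison with a) proves b).
\vskip 1ex

{\it Proof of c):} Put $\gamma_j=[(\kappa-\rho_j)^2+\sigma^2c_j]/(2\kappa^2)$. From (\ref{kap}) and $\rho_1-\rho_0=\E\,\xi\dot\varphi$ we get the first identity below. Differentiating $\int rA_j=0$ and using (\ref{cj}) gives the second:
\begin{equation}
(1-s)\gamma_0+s\gamma_1=\gamma-\Delta,\qquad\E[\dot A_j+A_j^2]=-c_j . \label{ids}
\end{equation}

Fix $0<\eta<1/2$, and call $m$ active if $n^\eta<m\le n^{1-\eta}$. Let $[x]_m$ denote $x$ clipped at $\pm m^{-1/2}\ln^3n$. The notation $\tO$ hides powers of $\ln n$. In this part, $z_k=\sum_{i\le k}\xi(y_i)$. Define $\bg_j\in\cG_j^n$ by giving observation $n-m+1$ the conditional density $g_j^{s+u_m}$, where now $u_m=[-z_{n-m}/(\kappa m)]_m$ for active $m$, and $u_m=0$ otherwise. Let $\Lambda_j=\bg_j/\prod_kg_j^s(y_k)$, and let $\bar\Lambda_j$ be its average over all orderings of the sample. A permutation-invariant test has the same errors under $\bg_j$ as under its symmetrization. Its risk is therefore at least
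\begin{equation}
e^{-nI}\,\E^{\otimes n}\min\big(e^{-sz_n}\bar\Lambda_0,\ e^{(1-s)z_n}\bar\Lambda_1\big). \label{sym}
\end{equation}

Call a sample typical if it meets three conditions:
\begin{itemize}
\item $|z_n-(\gamma_1-\gamma_0)\ln n|\le C$;
\item $\max_k|\xi(y_k)|\le C\ln n$;
\item for $j=0,1$, the sample means of $\xi,A_j,\xi^2,\xi A_j,A_j^2,\dot A_j$ are within $\tO(n^{-1/2})$ of their expectations.
\end{itemize}
For large $C$, the first has probability at least $2n^{-1/2}$ by the Berry-Esseen theorem. The variable $\xi$ has exponential tails, and the listed functions are polynomially bounded in $\xi$. By truncation and Hoeffding's inequality, the other two conditions fail with probability $O(1/n)$. Typical samples thus have probability at least $n^{-1/2}$ for large $n$. We will show that, uniformly over them,
\begin{equation}
\ln\bar\Lambda_j\ge\big[(1-2\eta)(\tfrac12-\gamma_j)-o(1)\big]\ln n . \label{avg}
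\end{equation}
By (\ref{ids}), the quantity (\ref{sym}) is then at least $n^{-\gamma+\Delta-C\eta-o(1)}e^{-nI}$. Letting $\eta\to0$ gives c).

Fix a typical sample and drop the index $j$. Generate a uniform ordering backwards, by drawing without replacement, so that the $m$th draw $X_m$ occupies position $n-m+1$. With $S_m=\sum_{i\le m}\xi(X_i)-z_n$, we have $u_m=[S_m/(\kappa m)]_m$ for active $m$. Put
\[
B=A-\rho\,\xi/\sigma^2,\qquad\tilde u_m=[S_{m-1}/(\kappa m)]_m ,
\]
so that $\E\,\xi B=0$ and $\E AB=\E B^2$. Change the law of the ordering by making each active draw with weights proportional to $e^{\tilde u_mB}$. Write $\tilde\E$ for the new expectation, and $D_m$ for the conditional relative entropy of the $m$th draw with respect to a uniform draw. Jensen's inequality gives
\begin{equation}
\ln\bar\Lambda\ge\sum_{m\ \mathrm{active}}\tilde\E\big[u_mA(X_m)+\tfrac12u_m^2\dot A(X_m)+\tO(m^{-3/2})-D_m\big]. \label{jen}
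\end{equation}
The remainder is justified by Lemma 2 and Gronwall's inequality, which give $|\varphi_{s+u}|\le C(1+|\varphi_s|)$ for small $u$.

For $m\le n^{1-\eta}$, the means of the six listed functions over the undrawn entries stay within $\tO(n^{-\eta})$ of their expectations. Hence $D_m=\frac12\tilde u_m^2\E B^2+o(1/m)$, and the conditional variance of $\xi(X_m)$ is $\sigma^2+o(1)$.

The means of $\xi$ and $A$ need a sharper estimate. Let $V_m=\sum_{i\le m}(\xi,A)(X_i)$. By Azuma's inequality, outside an event of probability $O(n^{-2})$, the martingale part of $V_m$ is $\tO(\sqrt m)$ for all $m$, and its first component is at most $\sqrt m\ln^2n$ in absolute value. The summands of (\ref{jen}) are bounded, so histories on which these bounds have failed contribute $o(1)$ in total. On the other histories we argue as follows.

The mean of $(\xi,A)$ over the entries left after $m$ draws is $(\tO(\sqrt n)-V_m)/(n-m)$, and the weights shift the next conditional mean by $\tO(m^{-1/2})$. Thus
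\[
\max_{i\le m}|V_i|\le\tO(\sqrt m)+2n^{-\eta}\max_{i\le m}|V_i| .
\]
So $V_m=\tO(\sqrt m)$, and the undrawn means of $\xi$ and $A$ are $\tO(n^{-1/2})$. Since $\E\,\xi B=0$, the conditional mean of $\xi(X_m)$ is $\tO(n^{-1/2})$ for $m\le n^\eta$, and for active $m$ it is
\[
\tO\big(n^{-1/2}+n^{-\eta}m^{-1/2}+m^{-1}\big)=\tO\big(n^{-\eta/2}m^{-1/2}\big).
\]
For active $m$, $S_{m-1}$ therefore differs from its martingale part by $o(\sqrt m)$. No clipping occurs, $u_m=\tilde u_m+\xi(X_m)/(\kappa m)$, and $\tilde\E\tilde u_m^2=(\sigma^2+o(1))/(\kappa^2m)$. In the same way, the conditional mean of $A(X_m)$ is $\tilde u_m\E B^2+\tO(n^{-\eta/2}m^{-1/2})$. The $m$th term of (\ref{jen}) thus equals
\[
\frac\rho{\kappa m}+\frac12\big(\E B^2+\E\dot A\big)\tilde\E\tilde u_m^2+o\Big(\frac1m\Big)
=\frac1m\Big[\frac\rho\kappa-\frac{\rho^2+\sigma^2c_j}{2\kappa^2}+o(1)\Big],
\]
where we used (\ref{ids}) and $\E B^2=\E A^2-\rho^2/\sigma^2$. The bracket is $\frac12-\gamma_j+o(1)$. Summing over active $m$ proves (\ref{avg}).
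\vskip 1ex

{\it Proof of d):} The i.i.d.\ pair $(g_0^s,g_1^s)$ gives the lower bound $e^{-nI}\E^{\otimes n}v_0(\sum_k\xi(Y_k))\ge cn^{-1/2}e^{-nI}$, again by the Berry-Esseen theorem.

For the upper bound, select $H_1$ when $\sum_k\xi(Y_k)\ge0$. Under a product of densities $g^{(k)}\in\cF_j$, the error probability is at most
\[
e^{-n(I-j\tau)}\int v_0\,d(\nu_1*\cdots*\nu_n),
\]
where $\nu_k$ is the image of $g^{(k)}e^{(s-j)\varphi-\psi(s)}d\mu$ under $\xi$. By (\ref{stab}), $\nu_k$ has mass $1-d_k\le1$, and it tends to $\nu_*$ in total variation as $d_k\to0$. Fix a small $d_*>0$. If at least half of the $d_k$ exceed $d_*$, the convolution has exponentially small mass. Otherwise at least $n/2$ of the normalized $\nu_k$ give mass at most $1-c$ to every interval of some fixed length. The Kolmogorov-Rogozin inequality \cite{Pet} states that the convolution then gives mass at most $Cn^{-1/2}$ to every such interval. Since $v_0$ decays exponentially, the integral is $O(n^{-1/2})$. \hfill$\Box$

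\section{Examples}
\label{sec:ex}

\noindent{\it Example 1:} Consider repeated antipodal signalling in nominally Gaussian noise, so that $f_0$ and $f_1$ are normal with means $-1$ and $1$ and variance $1/\mathrm{SNR}$. For $0<\epsilon_0=\epsilon_1<\mathrm{SNR}/2$ the neighborhoods are disjoint \cite{Lev}, and Theorem 2 applies. For equally likely hypotheses, symmetry and uniqueness give $s=1/2$, $a_0=a_1$ and $\alpha_0=\alpha_1=\alpha$. The nonlinearity is then determined by
\[
\varphi+2\alpha\sinh(\varphi/2)=2y\,\mathrm{SNR}.
\]
It is nearly linear around the origin and grows logarithmically. Summing $\varphi(Y_k)$ is minimax up to a constant for independent noise. For dependent noise within the same conditional tolerance, it exceeds the minimax error by a factor of at least $n^{\Delta-o(1)}$. So do the sums of the clipped log-LR of \cite{Hub} and of the flattened log-LR of \cite{Lev}. Theorem 2 also covers the asymmetric Laplace model of \cite{Lev}, as well as Cauchy noise, whose LR is not monotone.
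\vskip 1ex

\noindent{\it Example 2:} A moment class gives a power in closed form. On $[0,\infty)$ let $\mu$ be Lebesgue measure plus an atom at $0$. Let $\cF_1=\{f_1\}$, where $\ln Y$ is standard normal under $f_1$. Let $\cF_0$ consist of all densities with mean at most $e^{-b}$, where $b>3/2$. By H\"older's inequality,
\[
Z(s,g)=\int_{y>0}(yg_0)^{1-s}\big(y^{1-1/s}f_1\big)^s\le\exp\Big(-b(1-s)+\frac{(1-s)^2}{2s}\Big).
\]
For $1/s<b+1/2$, equality holds when $g_0$ is proportional to $y^{-1/s}f_1$ on $(0,\infty)$, with mass $e^{1/s-b-1/2}$ there and the rest at $0$. In this range $\psi''(s)=s^{-3}$.

Near-equality in H\"older's inequality forces $yg_0$ to approach its optimal value in $L^1$. Hence $Z(\cdot,g)$ converges along every maximizing sequence, and (\ref{var}) can be evaluated at the optimum. There the log-LR is $s^{-1}\ln y$ plus a constant, and the tilted law of $\ln Y$ is normal with variance one. So $\sigma^2(s)=s^{-2}$, Assumption i) holds, and $\gamma=s/2$. Every power in $(0,1/2)$ thus occurs for suitable $b$ and $\tau$. At $\tau=0$ we have $s=(1+2b)^{-1/2}$, and the minimax probability of error is
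\[
n^{-1/(2\sqrt{1+2b})+o(1)}\exp\big(-n(1+b-\sqrt{1+2b})\big).
\]

\section{Conclusion}
\label{sec:conc}

When a convex uncertainty constraint is imposed on conditional densities, the polynomial factor of the minimax error is set by the ratio of two curvatures. For relative entropy neighborhoods the two differ. Dependence then costs a power of the sample size, and ignoring the order of the observations costs a further power, which the recursive test (\ref{test}) avoids.

Three questions remain. The constant $K$ is obtained as a limit, and we have no closed form for it. For general convex classes, a null set of thresholds is not covered. Finally, the classes considered here do not vary with time or with past observations. Allowing them to do so would bring time-varying signals and nominally correlated noise within reach.

\end{document}
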